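\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Interchanging two points: \\ a short proof of the Gelfand property of flip actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Heged\"us and Roichman proved that, in the generalized flip action of an affine Weyl group of type $\tB_n$ or $\tC_n$, every proper point stabilizer has a double cover which is proto-Gelfand.
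We give a short elementary proof, which treats the two types together and needs no description of the stabilizer.
Its one substantial step is to exchange the rows of a two-row matrix by column operations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $n\ge 2$. Let $\tC_n$ be the Coxeter group on $s_0,\ldots,s_n$ whose diagram is a path, with the label $4$ on its first and last edges.
The elements whose expressions use $s_n$ an even number of times form a subgroup of index two, the affine Weyl group $\tB_n$.

The group $\tC_n$ acts by flips on certain triangulations, permutations, factorizations and trees~\cite{AFR, AR, AHR}.
The example to keep in mind is the set $\A_{n+2}$ of {\em arc permutations}. These are the orderings $\pi=[\pi(1),\ldots,\pi(n+2)]$ of the cyclic group $\ZZ_{n+2}$ in which the entries of each suffix form a cyclic interval.
The generator $s_i$ exchanges the entries in positions $i+1$ and $i+2$ if this produces an arc permutation, and fixes $\pi$ if it does not.

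Vogan asked whether the resulting complex permutation module is multiplicity-free; see~\cite{ER}.
Adin, Heged\"us and Roichman showed that it is not, but that it becomes so when each $\pi$ is identified with $\iota(\pi):=[-\pi(1),\ldots,-\pi(n+2)]$.

\begin{theorem}[{\cite[Theorem 1.3]{AHR}}]\label{thm:arc}
The action of $\tC_n$ on $\A_{n+2}/\iota$ is multiplicity-free.
\end{theorem}

They derived this from a theorem about a single infinite action, whose statement requires two definitions.

\begin{defn}
A subgroup $K$ of a group $G$ is {\em proto-Gelfand} if the permutation module $\CC[\varphi(G)/\varphi(K)]$ is multiplicity-free for every homomorphism $\varphi$ from $G$ onto a finite group.
\end{defn}

\begin{defn}\label{def:action}
Let $X:=\{-1,0,1\}^n\times\ZZ$, and write its points as $(a,b)$ with $a=(a_1,\ldots,a_n)$.
In the {\em generalized flip action} $\rho$ of $\tC_n$ on $X$,
\begin{itemize}
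\item $s_0$ negates $a_1$;
\item $s_i$ exchanges $a_i$ and $a_{i+1}$, for $0<i<n$;
\item $s_n$ replaces $(a_n,b)$ by $(-a_n,\,b+a_n)$.
\end{itemize}
\end{defn}

These rules describe the effect on the affine function $a_1x_1+\cdots+a_nx_n+b$ of the substitutions $x_1\mapsto -x_1$, $x_i\leftrightarrow x_{i+1}$ and $x_n\mapsto 1-x_n$.
The substitutions are the standard reflections generating $\tC_n$, so $\rho$ is indeed an action.
We write $g\omega$ for $\rho(g)(\omega)$, and $-(a,b)$ for $(-a,-b)$.

The purpose of this note is a simple proof of the main result of~\cite{AHR}, which we state with the double cover made explicit.

\begin{theorem}[{\cite[Theorem 1.7]{AHR}}]\label{thm:main}
Let $G$ be $\tB_n$ or $\tC_n$, let $\omega\in X$ be a point not fixed by $G$, and let $H$ be its stabilizer in $G$. Then
\[
K:=\{g\in G \mid g\omega=\pm\omega\}
\]
contains $H$ with index two and is a proto-Gelfand subgroup of $G$.
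\end{theorem}

We know of two earlier proofs.
The one in~\cite{AHR} computes the action in terms of affine permutations and determines the structure of $H$. It then factors $G$ so as to list the cosets of $K$, and finds an involution in each coset. Type $\tB_n$ requires a second factorization and a longer case analysis.
Heged\"us~\cite{H} later proved a more general theorem, for all irreducible affine Weyl groups, by applying Clifford theory and Mackey's theorem in finite quotients. His proof also uses the coefficients of the highest root, and takes from~\cite{APVM} the Gelfand property of maximal parabolic subgroups of finite Weyl groups.

Like~\cite{AHR}, we rely on Gelfand's trick, and the pairs $\pm\omega$ also come from that paper.
The simplification is to check the hypothesis of the trick on points of $X$ rather than on cosets.
Interchanging two points amounts to finding a signed permutation and solving two linear equations, and the solutions can be written down directly.
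Thus the structure of $H$, coset representatives and characters are never needed, and type $\tB_n$ costs only a parity check.

\medskip

Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:arc} is deduced in Section~\ref{sec:arc}, and Section~\ref{sec:final} closes with two remarks.

\section{Proto-Gelfand pairs for types $\tB_n$ and $\tC_n$}\label{sec:proof}

\subsection{Gelfand's trick}

The following lemma is classical; compare~\cite[Theorem 45.2]{Bump}. Actions satisfying its hypothesis are called {\em generously transitive}~\cite{Neumann}.

\begin{lemma}\label{lem:gelfand}
Let a group $G$ act on a set $Y$ so that any two points are interchanged by some element of $G$.
Then every finite equivariant image $Z$ of $Y$ is multiplicity-free. In particular, the stabilizer $K$ of a point of $Y$ is proto-Gelfand.
\end{lemma}

\begin{proof}
Any two points $p,q\in Z$ are interchanged by some $g\in G$. Hence every matrix $M\in{\rm End}_G(\CC[Z])$ is symmetric: $M_{p,q}=M_{gp,gq}=M_{q,p}$.
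An algebra of symmetric matrices is commutative, since $MN=(MN)^T=NM$. By Schur's lemma, $\CC[Z]$ is multiplicity-free.
For the last assertion take $Z=\varphi(G)/\varphi(K)$, which is an equivariant image of $Y\cong G/K$.
\end{proof}

\subsection{The generalized flip action}

From now on $G$ is $\tB_n$ or $\tC_n$.
Let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$, and let $W$ be the group of signed permutation matrices of size $n$.
The {\em parity} of a vector is that of the sum of its coordinates. Put
\[
L:=\begin{cases}
\ZZ^n, & \text{if } G=\tC_n;\\
\{t\in\ZZ^n \mid t \text{ is even}\}, & \text{if } G=\tB_n.
\end{cases}
\]
For $w\in W$ and $t\in\ZZ^n$, define a permutation $[w,t]$ of $X$ by
\[
[w,t](a,b):=(wa,\ b+t\cdot a).
\]

\begin{lemma}\label{lem:action}
$\rho(G)=\{[w,t]\mid w\in W,\ t\in L\}$.
\end{lemma}

\begin{proof}
Since $[w',t'][w,t]=[w'w,\ t+w^{-1}t']$, the maps $[w,t]$ form a group, on which the parity of $t$ is a homomorphism.
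The images of $s_0,\ldots,s_{n-1}$ generate all the $[w,0]$, and $\rho(s_n)=[w_n,e_n]$, where $w_n$ negates the last coordinate.
So $\rho(\tC_n)$ contains $[1,e_n]$, its conjugates $[1,e_i]$, and therefore the whole group.
Among the generators only $s_n$ has odd $t$, which gives the claim for $\tB_n$.
\end{proof}

\subsection{Interchanging two points}

\begin{proposition}\label{prop:swap}
If $(a,b)$ and $(a',b')$ lie in one $G$-orbit and $a\ne a'$, then some element of $G$ interchanges them.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:action}, $a$ and $a'$ have equally many nonzero entries, and $d:=b'-b$ equals $t\cdot a$ for some $t\in L$.
By the same lemma it suffices to find $u\in W$ and $z\in L$ with
\begin{equation}\label{eq:swap}
ua=a',\qquad ua'=a,\qquad z\cdot a=d,\qquad z\cdot a'=-d,
\end{equation}
because $[u,z]$ then interchanges the two points.

Consider the $2\times n$ matrix with rows $a$ and $a'$. Up to sign, each of its columns is one of
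\[
\binom{0}{0},\quad \binom{1}{1},\quad \binom{1}{-1},\quad \binom{1}{0},\quad \binom{0}{1},
\]
and the last two kinds occur equally often.
Exchanging the rows preserves each of the first three kinds and exchanges the last two.
It can therefore be achieved by permuting and negating columns, and this gives $u$.

If the last two kinds occur, say in columns $i$ and $j$ respectively, take
\[
z:=d\,(a_ie_i-a'_je_j).
\]
This vector satisfies~\eqref{eq:swap} and is even, so it lies in $L$.

Otherwise $a$ and $a'$ vanish in the same positions. Since $a\ne a'$, there is an $i$ with $a'_i=-a_i\ne 0$. Take
\[
z:=d\,a_ie_i+\sum_{j:\ a_j=0}t_je_j .
\]
Again~\eqref{eq:swap} holds. As $d=t\cdot a\equiv\sum_{j:\ a_j\ne0}t_j \pmod 2$, the vector $z$ has the parity of $t$, so it lies in $L$.
\end{proof}

The argument producing $u$ is not new: it is the usual reason that the nonbinary Johnson scheme~\cite{TAG} is symmetric.

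\subsection{The double cover}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\omega=(a,b)$. The points $(0,b)$ are fixed by $G$, so $a_i\ne0$ for some $i$.
The map $[-1,\,-2ba_ie_i]\in\rho(G)$ sends $\omega$ to $-\omega\ne\omega$.
Negation commutes with the action, so $K$ is the stabilizer of the pair $\{\omega,-\omega\}$, and $|K:H|=2$.
It also follows that the orbit $G\omega$ is a union of pairs $\{\eta,-\eta\}$. Let $Y$ be the set of these pairs.

The $a$-part of a point of $G\omega$ is nonzero, so it changes under negation.
Hence any two pairs in $Y$ have representatives with different $a$-parts.
By Proposition~\ref{prop:swap}, an element of $G$ interchanges these representatives, and with them the two pairs.
By Lemma~\ref{lem:gelfand}, $K$ is proto-Gelfand.
\end{proof}

\begin{remark}
The subgroup $K$ is the same double cover as in~\cite{AHR}. There $\omega=((0,\ldots,0,1,\ldots,1),0)$, and the longest element of $\langle s_0,\ldots,s_{n-1}\rangle$ is adjoined to $H$. That element acts as $[-1,0]$, so it lies in $K\setminus H$.
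\end{remark}

\section{Arc permutations revisited}\label{sec:arc}

Let $\omega$ be as in Theorem~\ref{thm:main}. For $m\ge1$, let $\Omega_m$ be the finite $G$-set obtained from the orbit $G\omega$ by reducing $b$ modulo $m$.
Then $\Omega_m/\pm$ is an equivariant image of the set $Y$ in the proof above, so Lemma~\ref{lem:gelfand} yields the following (for type $\tC_n$, this is~\cite[Corollary 5.2]{AHR}).

\begin{corollary}\label{cor:finite}
The action of $G$ on $\Omega_m/\pm$ is multiplicity-free.
\end{corollary}

The flip actions on triangulations, factorizations and trees are identified with actions of this form in~\cite{AHR}.
For completeness we verify the encoding used there for arc permutations.

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Take $G=\tC_n$, $m=n+2$ and $\omega=((1,\ldots,1),0)$. By Lemma~\ref{lem:action}, $\Omega_m=\{\pm1\}^n\times\ZZ_m$.

Let $\pi\in\A_{n+2}$ and $1\le i\le n$. The interval $I_i:=\{\pi(i+2),\ldots,\pi(n+2)\}$ omits at least two residues, so it has distinct upper and lower neighbours, one of which is $\pi(i+1)$.
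Put $a_i:=1$ if it is the upper one and $a_i:=-1$ if it is the lower one, and put $b:=\pi(n+2)$.
Rebuilding $\pi$ from right to left shows that $\pi\mapsto(a,b)$ is a bijection from $\A_{n+2}$ to $\Omega_m$. It turns $\iota$ into negation, and it is equivariant:
\begin{itemize}
\item
The entries $\pi(1)$ and $\pi(2)$ are the two neighbours of $I_1$. Exchanging them is allowed, and negates $a_1$.
\item
Let $0<i<n$. If $a_i\ne a_{i+1}$, then $\pi(i+1)$ and $\pi(i+2)$ are the two neighbours of $I_{i+1}$. Exchanging them is allowed, and exchanges $a_i$ with $a_{i+1}$.
If $a_i=a_{i+1}$, then $\pi(i+1)$ is not a neighbour of $I_{i+1}$, since that interval omits at least three residues. So $s_i$ fixes both $\pi$ and $(a,b)$.
\item
The last two entries are $b+a_n$ and $b$. Exchanging them is allowed, and replaces $(a_n,b)$ by $(-a_n,\,b+a_n)$.
\end{itemize}
Now apply Corollary~\ref{cor:finite}.
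\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The need for a double cover}

It is shown in~\cite{AHR} that $H$ cannot replace $K$. This too can be read off from the action.
Negation and the shift $(a,b)\mapsto(a,b+2)$ both preserve $\Omega_3$ and commute with $G$, but they do not commute with each other.
So $\CC[\Omega_3]$ is not multiplicity-free. Since $\Omega_3$ is a finite equivariant image of $G/H$, the subgroup $H$ is not proto-Gelfand.

The same argument, with the shift $b\mapsto b+1$ on $\{\pm1\}^n\times\ZZ_{n+2}$, recovers the negative answer to Vogan's question.

\subsection{Other types}

The proof given here concerns types $\tB_n$ and $\tC_n$ only, and does not replace the general theorem of~\cite{H}.
Indeed, Heged\"us points out that in type $\tA_n$ the proto-Gelfand property can hold although some double cosets are not self-inverse, in which case the hypothesis of Lemma~\ref{lem:gelfand} fails.

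\end{document}
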